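\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Random Codes Are Optimal Through the Constant Term Among All Codes With a Random-Like Pair Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Converse theorems are proved that match two random coding ensembles to within $o(1)$ nats: Gallager's parity check ensemble on every binary symmetric channel (BSC), and the fixed-type ensemble on every discrete memoryless channel with positive entries and linearly independent rows. The converses hold for all regular codes, that is, codes whose pair spectrum exceeds that of a random code by at most a subexponential factor. On the BSC, the largest regular code with error probability $\epsilon$ is determined up to a factor $1+o(1)$, and its log-size lies below the sphere packing bound by a periodic term whose mean is Euler's constant. The least error probability of a regular code is also determined up to a factor $1+o(1)$ at every rate between the critical rate and capacity. For arbitrary codes on the BSC, less is proved: the sphere packing bound is always missed by a constant. The main tool is a theorem stating that the most likely codewords for a random output are mutually independent as soon as they are pairwise independent.
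\end{abstract}

\begin{IEEEkeywords}
Finite block length, constant term, meta-converse, sphere packing bound, Gallager parity check ensemble, constant composition codes, distance spectrum.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Let $M^*(n,\epsilon)$ be the largest size of a code with block length $n$ and average error probability at most $\epsilon$. For a nonsingular discrete memoryless channel (DMC) with capacity $C$ and dispersion $V>0$,
\[
\ln M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\tfrac12\ln n+O(1),
\]
where $\Phi$ is the normal distribution function \cite{strassen,ppv,thesis,tt}. The bounded term is known only to lie between a random coding bound and the meta-converse \cite{moulin}. At a fixed rate above the critical rate, the same uncertainty appears as a constant factor between the random coding and sphere packing error probabilities. For the BSC this gap goes back to Elias \cite{elias}.

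Yang and Meng \cite{ym} showed that Gallager's parity check ensemble \cite{gallager}, on symmetric channels, and the fixed-type ensemble, on general channels, attain the first two terms above. A natural question is how far their optimality extends. The meta-converse describes a hypothetical perfect code. Can careful design bring a code closer to it than random selection does, or is the converse loose?

In this paper the question is answered for \emph{regular} codes. A code is regular if the number of codeword pairs of each joint type is at most $e^{o(n)}$ times its value for a random code. This is the conclusion of the packing lemma \cite{ck} and the usual hypothesis of spectrum-based achievability bounds \cite{sf}. It is satisfied by typical random, expurgated and random linear codes. It places no restriction on triples or larger sets of codewords, and its slack is far larger than the constant factor at stake. We show that no regular code beats random coding by more than $o(1)$ nats, on every BSC and on every DMC with positive entries and linearly independent rows.

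We have not been able to remove regularity, so the constant term of $M^*(n,\epsilon)$ itself remains open. For unrestricted codes we obtain two things. Any code that beats random coding must have an exponentially anomalous pair spectrum. And on the BSC no code attains the sphere packing bound asymptotically.

The argument runs as follows. Draw an output at random and list the codewords whose likelihood exceeds a threshold. If the list has mean size $\lambda$, then the meta-converse uses only that it is nonempty with probability at most $\min(1,\lambda)$. For a random code this probability is $1-e^{-\lambda}$. Now exchange a few random coordinates of the output. Its distribution is unchanged, while the log-likelihoods of the nearby codewords perform random walks. If these walks are independent, Jensen's inequality bounds the probability by $1-e^{-\lambda}$. Regularity makes the walks pairwise independent. The main step is to show that pairwise independence forces mutual independence.

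Section~\ref{sec:bsc} states the results for the BSC, and Section~\ref{sec:dmc} those for general channels. Sections~\ref{sec:p1}--\ref{sec:p4} contain their proofs, which rest on a covering bound (Appendix~\ref{app:cover}) and on the independence theorem (Appendix~\ref{app:indep}). Earlier work is compared in Section~\ref{sec:compare}, and Section~\ref{sec:conc} concludes.

\section{Converse Theorems Matching Gallager's Parity Check Ensemble}\label{sec:bsc}

Logarithms are natural, and $h$ is the binary entropy function. A code $\cC_n$ is a list of $M=M_n$ words of length $n$. Its average error probability under maximum likelihood decoding is $P_e(\cC_n)$.

Fix a BSC with crossover probability $p\in(0,1/2)$, and put $q=1-p$. Let $MA_d$ be the number of ordered pairs of distinct messages whose codewords are at distance $d$. A sequence of binary codes is \emph{regular} if, uniformly in $0\le d\le n$,
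\begin{equation}\label{eq:regb}
A_d\le M2^{-n}\binom nd e^{o(n)}.
\end{equation}
For $0\le r\le n$ define
\[
w_r=p^rq^{n-r},\qquad V_r=\sum_{j\le r}\binom nj,\qquad \lambda_r=M2^{-n}V_r,\qquad \nu_r=(w_r-w_{r+1})V_r,
\]
with $w_{n+1}=0$. Then $\sum_r\nu_r=1$. Let $c_r$ be the fraction of $\{0,1\}^n$ within distance $r$ of the code. Summation by parts gives
\begin{equation}\label{eq:pc}
1-P_e(\cC_n)=\sum_{r}\nu_r\,\frac{c_r}{\lambda_r}.
\end{equation}
Put $\varphi(\lambda)=(1-e^{-\lambda})/\lambda$ and $\varphi_0(\lambda)=\min(1,1/\lambda)$, and define
\[
\epsilon_{\rm RC}(n,M)=1-\sum_r\nu_r\varphi(\lambda_r),\qquad
\epsilon_{\rm SP}(n,M)=1-\sum_r\nu_r\varphi_0(\lambda_r).
\]
Since $c_r\le\min(1,\lambda_r)$, every code has $P_e\ge\epsilon_{\rm SP}$. This is the sphere packing bound, which for the BSC is also the meta-converse \cite{ppv}.

Gallager's ensemble consists of the null spaces of uniformly random binary $(n-k)\times n$ matrices. We condition the matrix on having full rank. Let $\delta_{\rm cr}=\sqrt p/(\sqrt p+\sqrt q)$, so that the critical rate is $\ln2-h(\delta_{\rm cr})$.

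\begin{theorem}\label{th:bsc}
Suppose that $\frac1n\ln M_n\to\ln2-h(\delta)$ with $0<\delta<1/2$.
\begin{enumerate}
\item If $\delta=p$, every regular sequence of codes satisfies
\[
P_e(\cC_n)\ge\epsilon_{\rm RC}(n,M_n)-o(n^{-1/2}).
\]
\item If $p<\delta<\delta_{\rm cr}$, every regular sequence of codes satisfies
\[
P_e(\cC_n)\ge(1-o(1))\,\epsilon_{\rm RC}(n,M_n).
\]
\item Both bounds are attained by regular codes. If $M_n=2^{k_n}$, they are attained by regular linear codes, and by the average over Gallager's ensemble.
\end{enumerate}
\end{theorem}

To express part 1) in terms of code size, put
\[
F(s)=\sum_{j\in\mathbb Z}\Bigl[\varphi\bigl(e^s(q/p)^j\bigr)-\mathbf 1\{j\le0\}\Bigr],
\]
and define $F_0$ in the same way from $\varphi_0$. Both are continuous and strictly decreasing, and both decrease by $1$ when $s$ increases by $\ln(q/p)$. Given $\epsilon\in(0,1)$, let $r_n$ be the least $r$ with $\sum_{j\le r}\nu_j\ge1-\epsilon$, and let
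\[
\theta_n=\frac{1-\epsilon-\sum_{j\le r_n}\nu_j}{\nu_{r_n}}\in(-1,0].
\]

\begin{corollary}\label{co:bsc}
Every regular sequence of codes with $P_e(\cC_n)\le\epsilon$ satisfies
\begin{equation}\label{eq:const}
\ln M_n\le n\ln2-\ln V_{r_n}+F^{-1}(\theta_n)+o(1),
\end{equation}
and some regular sequence with $P_e(\cC_n)\le\epsilon$ attains equality. The sphere packing bound gives the same expression with $F_0^{-1}$ in place of $F^{-1}$. The difference $F_0^{-1}-F^{-1}$ is positive, has period $1$, and has mean equal to Euler's constant $\gamma=0.5772\ldots$
\end{corollary}

\begin{remark}
The results apply along subsequences. Thus a sequence of codes that exceeds \eqref{eq:const} by a constant must, for some $c>0$ and all large $n$, have a distance $d$ with $A_d\ge e^{cn}M2^{-n}\binom nd$. Subexponential improvements of a random spectrum, or changes that affect only triples and larger sets, cannot help.
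\end{remark}

The next theorem has no regularity hypothesis.

\begin{theorem}\label{th:all}
Let $\cC_n$ be any binary codes with $\frac1n\ln M_n\to\ln2-h(\delta)$, where $0<\delta<1/2$. Let $r_0$ be the largest radius with $\lambda_{r_0}\le1$. Then
\begin{equation}\label{eq:gap}
c_{r_0}\le\lambda_{r_0}-\delta^5(1-2\delta)+o(1).
\end{equation}
Consequently $\liminf P_e(\cC_n)/\epsilon_{\rm SP}(n,M_n)>1$ if $\delta>p$. Also, for each $\epsilon\in(0,1)$ and all large $n$, the sphere packing bound on $\ln M^*(n,\epsilon)$ is too large by at least a positive constant.
\end{theorem}

\section{Converse Theorems Matching the Fixed-Type Ensemble}\label{sec:dmc}

Let $W$ be a DMC from $\cX$ to $\cY$, and let $P$ be an input distribution. Inputs outside the support of $P$ are deleted. We assume:
\begin{itemize}
\item[(A)] $|\cX|\ge2$, all entries of $W$ are positive, and the rows of $W$ are linearly independent.
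\end{itemize}
Write $Q=PW$ for the output distribution, and put
\[
P_y(x)=\frac{P(x)W(y|x)}{Q(y)},\qquad I=I(P;W),\qquad \omega=\sum_{x,y}P(x)W(y|x)\ln W(y|x).
\]
By (A) we can fix inputs $x',x''$ and outputs $y',y''$ with
\begin{equation}\label{eq:eta}
\eta:=\ln\frac{W(y'|x')W(y''|x'')}{W(y''|x')W(y'|x'')}>0.
\end{equation}

A sequence of codes $\cC_n=(x_1,\ldots,x_M)$ is \emph{regular} if, uniformly over joint types $U$ on $\cX^2$,
\begin{equation}\label{eq:reg}
\bigl|\{(m,m'):m\ne m',\ (x_m,x_{m'})\text{ has joint type }U\}\bigr|\le M^2e^{-nI(U)+o(n)},
\end{equation}
where $I(U)$ is the mutual information of $U$. The \emph{shuffle} of a code is obtained by applying an independent uniformly random permutation of the coordinates to each codeword. Let $\bar P_e(\cC_n)$ be its expected error probability. If all codewords have the same type, the shuffle is exactly the fixed-type ensemble of \cite{ym}.

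\begin{theorem}\label{th:dmc}
Assume (A). Let $\cC_n$ be regular codes with $\frac1n\ln M_n\to I$ whose codeword types converge uniformly to $P$. Then
\begin{equation}\label{eq:shuffle}
P_e(\cC_n)\ge\bar P_e(\cC_n)-o(n^{-1/2}).
\end{equation}
Conversely, some regular codes with the same codeword types have error probability at most $\bar P_e(\cC_n)+O(n^{-2})$.
\end{theorem}

For types $P_n\to P$, let $M_{\rm RC}(n,\epsilon)$ be the largest size at which the ensemble of type $P_n$ has expected error probability at most $\epsilon$.

\begin{corollary}\label{co:dmc}
Assume (A) and fix $\epsilon\in(0,1)$. Every regular sequence of codes of types $P_n$ with $P_e(\cC_n)\le\epsilon$ satisfies
\[
\ln M_n\le\ln M_{\rm RC}(n,\epsilon)+o(1),
\]
and some such sequence attains equality.
\end{corollary}

\begin{remark}
No symmetry or non-lattice condition is needed. Every DMC has a capacity-achieving input supported on at most $|\cY|$ letters. Hence, for given alphabets with at least two letters each, (A) holds at a capacity-achieving input for Lebesgue-almost every channel.
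\end{remark}

\begin{remark}\label{re:erasure}
Positivity of $W$ cannot simply be dropped. Consider the erasure channel over a large field $\mathbb F$, with $M=|\mathbb F|^k$ and $k$ close to the mean number of unerased symbols. With probability of order $n^{-1/2}$, exactly $k$ symbols survive. A random linear code then succeeds with probability $1-O(1/|\mathbb F|)$, while a code with independent codewords succeeds with probability $1-1/e+o(1)$. All other erasure counts together can offset only $O(n^{-1/2}/|\mathbb F|)$. The two ensembles have the same pair statistics, yet the linear one is better at order $n^{-1/2}$. So pair statistics do not control the constant term on every channel.
\end{remark}

\section{Proof of Theorem \ref{th:bsc} and Corollary \ref{co:bsc}}\label{sec:p1}

Let $r_0$ be the largest radius with $\lambda_{r_0}\le1$, so that $r_0/n\to\delta$. Put $\tau=(1-\delta)/\delta$. We have $V_{r+1}/V_r\ge(n-r)/(r+1)$ for $r<n$, and this ratio of volumes tends to $\tau$ when $r/n\to\delta$. Hence $\lambda_{r_0+j}$ stays bounded away from $0$ and $\infty$ for fixed $j$. Moreover, for any $\delta'\in(\delta,1/2)$, the sequence $\lambda_r$ grows geometrically up to $r=\delta'n$ and is exponentially large afterwards.

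\emph{Step 1: covering.} We claim that for fixed $j$ and $r=r_0+j$, a regular code satisfies
\begin{equation}\label{eq:cov}
c_r\le1-e^{-\lambda_r}+o(1).
\end{equation}
Translating the code changes neither $A_d$ nor $c_r$. By averaging over translations, we may assume that all but a fraction $o(1)$ of the codewords have weight within $n^{2/3}$ of $n/2$. The remaining codewords cover a fraction $o(1)$ of the space, and we delete them.

Apply Appendix~\ref{app:cover} with $W$ the BSC of crossover probability $\delta$ and with $P$ uniform. A pair of the retained codewords at distance $d$ has $I(U)=\ln2-h(d/n)+o(1)$, so \eqref{eq:regb} implies \eqref{eq:reg}. Choose the threshold so that the list consists of the codewords within distance $r$.

Let $\lambda_\cT$ be the mean list size on the output type class $\cT$. For a uniform output its average is at most $\lambda_r$. Theorem~\ref{th:cover} applies uniformly to the classes with weight within $n^{2/3}$ of $n/2$ and $\lambda_\cT\le K$. The other classes have total probability at most $\lambda_r/K+o(1)$. Concavity of $1-e^{-\lambda}$ and $K\to\infty$ give \eqref{eq:cov}.

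\emph{Step 2: summation.} Put $D_r=c_r-1+e^{-\lambda_r}$. By \eqref{eq:pc},
\begin{equation}\label{eq:sum}
\epsilon_{\rm RC}-P_e=\sum_r\frac{\nu_r}{\lambda_r}D_r,\qquad D_r\le\min(\lambda_r^2,1).
\end{equation}

Let $b(j)=\binom njw_j$. For $r<n$,
\begin{equation}\label{eq:nu}
\nu_r=(1-p/q)\sum_{j\le r}b(j)(p/q)^{r-j},
\end{equation}
and $\nu_n=(2p)^n$. Thus $\nu_r=O(n^{-1/2})$ uniformly. By \eqref{eq:cov}, the terms of \eqref{eq:sum} with $|r-r_0|\le J$ contribute at most $o(n^{-1/2})$. The others contribute at most
\[
O(n^{-1/2})\sum_{|r-r_0|>J}\min(\lambda_r,1/\lambda_r),
\]
and the last sum tends to $0$ as $n\to\infty$ and then $J\to\infty$. This proves part 1).

For part 2), let $\alpha_n=\nu_{r_0}/\lambda_{r_0}$. The term $r_0$ of $\epsilon_{\rm RC}=\sum_r(\nu_r/\lambda_r)(\lambda_r-1+e^{-\lambda_r})$ shows that $\alpha_n=O(\epsilon_{\rm RC})$. The term $r_0+j$ of \eqref{eq:sum} is at most
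\[
O(\alpha_n)(p/q)^j\min\bigl((\tau-o(1))^{2j},1\bigr).
\]
These bounds are summable over $j$, because $\delta<\delta_{\rm cr}$ means $\tau^2>q/p$. Together with \eqref{eq:cov}, this shows that \eqref{eq:sum} is at most $o(\alpha_n)$.

\emph{Step 3: achievability.} For independent uniform codewords, $\E c_r=1-(1-\lambda_r/M)^M\ge1-e^{-\lambda_r}$. Hence $\E P_e\le\epsilon_{\rm RC}$.

For linear codes, let $H$ be a uniform $(n-k)\times n$ matrix and let $s$ be an independent uniform syndrome. Let $N_r$ count the words $e$ of weight at most $r$ with $He=s$. When $H$ has full rank,
\begin{equation}\label{eq:lin}
P_e=\sum_r\frac{\nu_r}{\lambda_r}\E[(N_r-1)_+\mid H].
\end{equation}
The events $\{He=s\}$ are pairwise independent. So $\E N_r=\lambda_r$ and $\E N_r(N_r-1)\le\lambda_r^2$, which gives $|\Pr\{N_r=0\}-e^{-\lambda_r}|\le\min(\lambda_r^2,1)$.

For $r=r_0+O(1)$, consider the $j$th factorial moment of $N_r$. A tuple of $j$ distinct words, of which at most $\ell$ can be chosen affinely independent, contributes $2^{-(n-k)\ell}$. There are $(1-o(1))V_r^j$ tuples with $\ell=j$. If $\ell<j$, some member of the tuple is the sum of an odd number $i\ge3$ of the $\ell$ independent members. The sum of $i$ independent uniform words of the ball has relative weight tending in probability to $(1-(1-2\delta)^i)/2>\delta$. Hence there are only $o(V_r^\ell)$ such tuples.

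The factorial moments are therefore $\lambda_r^j+o(1)$, and $\Pr\{N_r=0\}=e^{-\lambda_r}+o(1)$. By Step 2, the mean of the right side of \eqref{eq:lin} equals $\epsilon_{\rm RC}$ to the required accuracy.

In both ensembles $\E A_d\le M2^{-n}\binom nd$. By Markov's inequality, \eqref{eq:regb} holds with $n^3$ in place of $e^{o(n)}$, except with probability $O(n^{-2})$. The matrix $H$ has full rank except with probability at most $2^{-k}$. Conditioning on these events multiplies the mean error by at most $1+O(n^{-2})$. This proves part 3).

\emph{Proof of Corollary~\ref{co:bsc}.} By \eqref{eq:nu}, we have $r_n=np+O(\sqrt n)$, $\nu_{r_n}=\Theta(n^{-1/2})$, and $\nu_{r_n+j}/\nu_{r_n}\to1$ for fixed $j$. Write $\lambda_{r_n}=e^s$. Dominated convergence gives, uniformly for bounded $s$,
\begin{equation}\label{eq:local}
\epsilon_{\rm RC}=\epsilon+\nu_{r_n}\bigl(\theta_n-F(s)+o(1)\bigr),\qquad
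\epsilon_{\rm SP}=\epsilon+\nu_{r_n}\bigl(\theta_n-F_0(s)+o(1)\bigr).
\end{equation}
Since $\epsilon_{\rm SP}$ is nondecreasing in $M$, the value of $s$ is bounded above for codes with $P_e\le\epsilon$. Now \eqref{eq:const} and its tightness follow from Theorem~\ref{th:bsc}. Finally, computing the area between the two graphs in both ways,
\[
\int_0^1(F_0^{-1}-F^{-1})\,d\theta=\int_0^{\ln(q/p)}(F_0-F)\,ds=\int_0^\infty\frac{\min(\lambda,1)-1+e^{-\lambda}}{\lambda^2}\,d\lambda=\gamma .
\]

\section{Proof of Theorem \ref{th:all}}\label{sec:p2}

Translate the code as in Section~\ref{sec:p1}, and again let $W$ be the BSC with crossover probability $\delta$. Let $Y$ be uniform and let $r\in\{r_0,r_0+1\}$. By Lemma~\ref{le:list}(a), which does not use regularity, with probability $1-o(1)$ every codeword within distance $r+1$ of $Y$ has joint type $P\times W+o(1)$ with $Y$.

We claim that, with probability $1-o(1)$, any two such codewords simultaneously disagree with $Y$ in at least $(\delta^2-o(1))n$ coordinates. Suppose not. Along a subsequence, select a violating pair $(X_1,X)$ as a function of $Y$. Condition on its most likely joint type with $Y$, which costs $O(\ln n)$ in relative entropy, and let these types converge to $\pi$. Put
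\[
s_y=\pi(X_1\ne y,\ X\ne y\mid Y=y)-\delta^2,
\]
so that $s_0+s_1<0$. Apply Lemma~\ref{le:key} with $k=1$ and $c=a$. With $\sigma=\tau-1/\tau>0$, the two quantities in \eqref{eq:mm} are
\[
m_a=1-\frac{\sigma s_a}{1-\delta},\qquad m_b=1+\frac{\sigma s_b}{\delta}.
\]
Since $m_a+m_b\ge2$, we get $s_b/\delta\ge s_a/(1-\delta)$. Adding this over the two choices of $a$ gives $s_0+s_1\ge0$, a contradiction.

Let $N$ be the number of codewords within distance $r+1$ of $Y$. Flip one random coordinate of $Y$, and let $N^*$ be the number within distance $r$ of the resulting word, which is again uniform. Each of the $N$ codewords is counted in $N^*$ with conditional probability at least $r/n$. Hence
\[
\E[(N^*-1)_+\mid Y]\ge(r/n)N-1.
\]
By the claim, this expectation is also at least $\delta^2-o(1)$ when $N\ge2$, outside an event of probability $o(1)$. Use the first bound when $N>1+1/\delta$ and the second otherwise. Since $\E N$ is bounded, we obtain $\E(N^*-1)_+\ge\delta^3\,\E(N-1)_+-o(1)$, that is,
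\[
\lambda_r-c_r\ge\delta^3(\lambda_{r+1}-c_{r+1})-o(1).
\]
Apply this twice, and use $\lambda_{r_0+2}-c_{r_0+2}\ge\tau-1-o(1)$. The result is \eqref{eq:gap}.

By \eqref{eq:pc}, it follows that $P_e\ge\epsilon_{\rm SP}+(\delta^5(1-2\delta)-o(1))\nu_{r_0}$. If $\delta>p$, then \eqref{eq:nu} gives $\epsilon_{\rm SP}\le\sum_{r>r_0}\nu_r=O(\nu_{r_0})$, which proves the statement about the ratio. The statement for fixed $\epsilon$ follows from \eqref{eq:local} and the continuity of $F_0$.

\section{Proof of Theorem \ref{th:dmc}}\label{sec:p3}

For an output type class $\cT$ and $t\in\mathbb R$, consider the list $\{m:\ln W^n(y|x_m)>t\}$ with $y$ uniform on $\cT$. Let $\lambda=\lambda_\cT(t)$ be its mean size, and let $c=c_\cT(t)$ be the probability that it is nonempty. Then
\[
1-P_e(\cC_n)=\frac1M\sum_y\max_mW^n(y|x_m)=\frac1M\sum_\cT|\cT|\int e^tc_\cT(t)\,dt=\E_\nu[c/\lambda],
\]
where $\nu(\cT,dt)=M^{-1}|\cT|e^t\lambda_\cT(t)\,dt$.

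The measure $\nu$ is a probability distribution with the following description. Send a uniform message, with codeword $X$, and receive $Y$. Then $\cT$ is the class of $Y$ and $t=\ln W^n(Y|X)-G$, where $G$ is an independent unit exponential variable.

Shuffling preserves $\lambda$ and makes the list memberships independent for each $y$. So the expected value of $c$ for the shuffle is at least $1-e^{-\lambda}$, and
\begin{equation}\label{eq:excess}
\bar P_e(\cC_n)-P_e(\cC_n)\le\E_\nu\Bigl[\frac{c-1+e^{-\lambda}}\lambda\Bigr].
\end{equation}
The integrand is at most $\min(\lambda,1/\lambda)$.

We need an anticoncentration bound. Given $X$, choose $\Theta(n)$ disjoint pairs of coordinates that carry the inputs $(x',x'')$ of \eqref{eq:eta}. Let $\mathcal G$ reveal $X$ and $Y$, except for the order of the outputs in those pairs whose outputs are $\{y',y''\}$. Then $\mathcal G$ determines $\cT$, and given $\mathcal G$,
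\begin{equation}\label{eq:binom}
\ln W^n(Y|X)=\text{constant}+\eta\cdot{\rm Binomial}\bigl(N,\ e^\eta/(1+e^\eta)\bigr).
\end{equation}
Here $N=\Theta(n)$ except with exponentially small probability. Therefore, for any function $\beta(\cT)$,
\begin{equation}\label{eq:anti}
\nu\{\beta(\cT)-1<t<\beta(\cT)\}=O(n^{-1/2}).
\end{equation}

Fix an integer $j$. For each class, the set $\{t:e^j<\lambda_\cT(t)\le e^{j+1}\}$ is an interval. If it is nonempty, let $\beta(\cT)$ be its right endpoint. The interval has mass at most $M^{-1}|\cT|e^{j+1+\beta(\cT)}$. The unit interval ending at $\beta(\cT)$ has mass at least $M^{-1}|\cT|e^{j+\beta(\cT)}(1-e^{-1})$. So \eqref{eq:anti} gives, uniformly in $j$,
\[
\nu\{e^j<\lambda\le e^{j+1}\}=O(n^{-1/2}).
\]
Thus the region $|\ln\lambda|>J$ contributes $O(e^{-J}n^{-1/2})$ to \eqref{eq:excess}.

By Hoeffding's inequality, outside an event of $\nu$-probability $O(1/n)$, the type of $\cT$ is $Q+o(1)$ and $t=n\omega+o(n)$. On this good event, if $|\ln\lambda|\le J$, then Theorem~\ref{th:cover} bounds the integrand by $o(1)$ uniformly. Letting $n\to\infty$ and then $J\to\infty$ proves \eqref{eq:shuffle}.

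For the second statement, two independently shuffled words have joint type $U$ with probability at most $n^{O(1)}e^{-nI(U)}$. By Markov's inequality and a union bound over types, the shuffle satisfies \eqref{eq:reg} with a polynomial factor, except with probability $O(n^{-2})$. Conditioning on this event completes the proof.

\section{Proof of Corollary \ref{co:dmc}}\label{sec:p4}

Put $I_n=I(P_n;W)$ and $\omega_n=\sum P_n(x)W(y|x)\ln W(y|x)$. The usual threshold bounds and Chebyshev's inequality \cite{ppv,ym} give $\ln M_{\rm RC}=nI_n+O(\sqrt n)$. They also give $\ln M\le nI_n+O(\sqrt n)$ for every code of type $P_n$ with $P_e\le\epsilon$. So we only consider sizes with $\ln M=nI_n+O(\sqrt n)$.

For a fixed type, neither $\nu$ nor $\alpha=\lambda/M$ depends on $M$. The success probability of the ensemble is
\[
\E_\nu\Bigl[\frac{1-(1-\alpha)^M}{M\alpha}\Bigr]=\E_\nu\,\varphi(M\alpha)+O(1/M).
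\]
It suffices to find constants $K,\kappa>0$ with
\begin{equation}\label{eq:window}
\nu\{1\le\lambda\le K\}\ge\kappa n^{-1/2}.
\end{equation}
Indeed, $\varphi$ is strictly decreasing. Multiplying $M$ by any fixed factor greater than $1$ then raises the ensemble error by at least a constant times $n^{-1/2}$, and both claims follow from Theorem~\ref{th:dmc}.

Let $t^*(\cT)=\sup\{t:\lambda_\cT(t)\ge1\}$. With probability at least $3/4$, the joint type $J$ of $(X,Y)$ is within $O(n^{-1/2})$ of $P_n\times W$. For the class $\cT$ of such a type, Markov's inequality gives
\[
t^*\le\ln(M/|\cT|)=n\omega_n+O(\sqrt n).
\]
On the other hand, the expected number of codewords of joint type $J$ is $Me^{-nI(J)+O(\ln n)}\ge e^{-O(\sqrt n)}$. Apply $O(\sqrt n)$ times the exchange used in the proof of Lemma~\ref{le:list}(b). Each application lowers the log-likelihood by $\eta$ and multiplies this number by at least $e^{\eta/2}$. Hence $t^*=n\omega_n+O(\sqrt n)$.

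By Chebyshev's inequality, the conditional mean of \eqref{eq:binom} is also $n\omega_n+O(\sqrt n)$ with probability at least $7/8$. The local limit theorem for the binomial distribution now shows that $\ln W^n(Y|X)\in(t^*-\eta,t^*]$ has probability at least a constant times $n^{-1/2}$, even after restricting to these classes. If also $G<1$, then $t\in(t^*-\eta-1,t^*)$. On that interval $\lambda\ge1$, and Lemma~\ref{le:list}(b) together with $\lambda_\cT(t^*+1)<1$ gives $\lambda\le K$. This proves \eqref{eq:window}.

\section{Comparison with Existing Bounds}\label{sec:compare}

\subsection{Fixed Error Probability}

The closest earlier result is Moulin's \cite{moulin}. For arbitrary codes on non-lattice channels, and separately on the BSC, it confines the constant term to an explicit interval. The length of the interval is one nat for weakly symmetric non-lattice channels and typically a few nats otherwise. Our converses cover a smaller class of codes, but leave no gap for that class. They extend the second-order optimality of the two ensembles in \cite{ym} through the third and fourth terms, with maximum likelihood decoding in place of jar decoding.

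The meta-converse is attained by codes with non-signaling assistance \cite{matthews}, and Barman and Fawzi \cite{bf} bound the one-shot advantage of such assistance. Theorem~\ref{th:all} shows that on the BSC a constant factor in code size persists as $n\to\infty$. Representations of random coding and converse bounds through the pairwise error probability, of the kind used in Section~\ref{sec:p3}, are developed in \cite{ef}.

\subsection{Fixed Rate}

Sharp asymptotics for the error probability of random codes are due to Elias \cite{elias}, Dobrushin \cite{dobrushin} and Honda \cite{honda}. Domb, Zamir and Feder \cite{dzf} treat the exponent of the linear ensemble. These results concern ensemble averages. Converses based on the distance distribution, such as \cite{bm}, apply to individual codes but concern exponents. Part 2) of Theorem~\ref{th:bsc} gives the exact prefactor as a converse for each regular code.

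\subsection{Methods}

The idea that invariance under independent motions forces Poisson statistics comes from Liggett \cite{liggett} and from Ruzmaikina and Aizenman \cite{ra}. In that work independence is a hypothesis, whereas here it has to be derived. Appendix~\ref{app:indep} regards the listed codewords as optimal descriptions of the output and conditions on a noisy copy of it, as in Ozarow's converse for multiple descriptions \cite{ozarow}. We have not found Lemma~\ref{le:key} or Theorem~\ref{th:indep} in the literature.

\section{Conclusion}\label{sec:conc}

Among regular codes, Gallager's ensemble on the BSC and the fixed-type ensemble on channels satisfying (A) are optimal through the constant term. For these codes the remaining gap to the meta-converse is therefore a weakness of that converse. Regularity is used at only one point, Lemma~\ref{le:list}(c), to exclude correlated pairs among the most likely codewords. Whether such pairs can ever improve a code is the question left between these results and the constant term of $M^*(n,\epsilon)$.

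\appendices
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{A Poisson Bound on the Covered Fraction}\label{app:cover}

Assume (A). Let $\cC_n$ be codes whose codeword types converge uniformly to $P$ and with $\ln M\le nI+o(n)$. Let $Y$ be uniform on an output type class whose type tends to $Q$, and let $t_n=n\omega+o(n)$. Define
\[
u_m=\ln W^n(Y|x_m)-t_n,\qquad L(s)=\{m:u_m>s\},\qquad\lambda(s)=\E|L(s)|.
\]
The sequences of classes and thresholds are arbitrary. Hence the estimates below hold uniformly over classes and thresholds in any prescribed $o(1)$ neighborhoods of $Q$ and, after division by $n$, of $\omega$.

\begin{lemma}\label{le:list}
There is a sequence $\zeta_n\to0$ such that the following hold for every fixed $s$.
\begin{enumerate}
\item[(a)] The expected number of $m\in L(s)$ for which the joint type of $(x_m,Y)$ is farther than $\zeta_n$ from $P\times W$ tends to $0$.
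\item[(b)] $e^{\eta/2}\lambda(s)-o(1)\le\lambda(s-\eta)\le e^{2\eta}\lambda(s)+o(1)$.
\item[(c)] If the codes are regular, the largest empirical conditional mutual information $I(x_m;x_{m'}|Y)$ over distinct $m,m'\in L(s)$ tends to $0$ in probability.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A given codeword has joint type $J$ with $Y$ with probability at most $e^{-nI(J)+O(\ln n)}$. If this type puts it in $L(-\sqrt n)$, then
\begin{equation}\label{eq:IJ}
I(J)=H(J_Y)+\E_J\ln W+D(J\|J_X\times W)\ge I+D(J\|J_X\times W)-o(1).
\end{equation}
Summing over codewords and types, and letting $\zeta_n\to0$ slowly enough, gives (a).

For (b), modify $J$ by replacing one occurrence each of $(x',y')$ and $(x'',y'')$ by $(x',y'')$ and $(x'',y')$. This exchange is injective on joint types. It preserves both marginals and lowers the log-likelihood by $\eta$. For $J$ within $o(1)$ of $P\times W$, it multiplies the number of outputs having that joint type with a given codeword by $e^\eta+o(1)$. Apply the exchange and its inverse to the types within $\zeta_n$ of $P\times W$, and use (a) for the others.

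For (c), regularity bounds the expected number of pairs having joint type $J$ with $Y$ by
\[
\exp\bigl\{n[2I-I_J(X;X')-I_J(X,X';Y)]+o(n)\bigr\}.
\]
We have
\[
I_J(X;X')+I_J(X,X';Y)=I_J(X;Y)+I_J(X';Y)+I_J(X;X'|Y).
\]
For pairs in the list, \eqref{eq:IJ} thus reduces the bound to $\exp\{-nI_J(X;X'|Y)+o(n)\}$. A union bound over $J$ proves (c).
\end{IEEEproof}

\begin{theorem}\label{th:cover}
If the codes are regular and $\lambda(0)$ is bounded, then
\[
\Pr\{L(0)=\emptyset\}\ge e^{-\lambda(0)}-o(1).
\]
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{le:list}(b), $\lambda(s)$ is bounded for each fixed $s$, and $\limsup_n\lambda(A)\to0$ as $A\to\infty$.

\emph{Step 1: the list is independent.} Define the discrepancy of $k$ distinct messages as the $\ell_1$ distance between the joint type of their codewords with $Y$ and the law $Q(y)\prod_{j\le k}P_y(x_j)$. We claim that, for fixed $k$ and $s$, the largest discrepancy of a $k$-tuple in $L(s)$ tends to $0$ in probability. For $k\le2$ this is Lemma~\ref{le:list}(a),(c).

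Suppose the claim holds for some $k\ge2$ and fails for $k+1$. Along a subsequence, with probability bounded away from zero, $L(s)$ then contains a $(k+1)$-tuple whose discrepancy is bounded away from zero and whose $k$-subtuples have discrepancy $o(1)$. Select one such tuple as a function of $Y$, and condition on its most likely joint type with $Y$. The conditioning event has probability at least $n^{-O(1)}$, so the conditional law of $Y$ has relative entropy $o(n)$ with respect to $Q^n$. Passing to a subsequence on which the joint type converges, we contradict Theorem~\ref{th:indep}.

Since $\E|L(s)|$ is bounded, the discrepancy of the whole list $L(s)$ also tends to $0$ in probability.

\emph{Step 2: random exchanges.} Fix $\ell$. Choose $\ell$ disjoint pairs of coordinates uniformly at random, and exchange the two entries of $Y$ in each pair. The result $Y^*$ has the same law as $Y$. Let $u^*_m$ be the value of $u_m$ at $Y^*$. One exchange changes $u_m$ by at most a constant $B$. So only members of $L=L(-\ell B-1)$ can have $u_m^*>0$.

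Given $Y$, the $2\ell$ chosen columns of the array $((x_m)_{m\in L},Y)$ are, up to $O(\ell^2/n)$ in total variation, independent samples from its joint type. By Step 1 we may replace their law, at a cost $o(1)$, by the following one. The output letters form a vector $\sigma\sim Q^{2\ell}$. Given $\sigma$, all codeword letters are independent, with law $P_y$ in a column whose output letter is $y$.

Under this law, the increments $u_m^*-u_m$ are conditionally independent given $\sigma$, and each is distributed as a variable $S$ that does not depend on $m$. With $\psi(u,\sigma)=\Pr\{u+S>0\mid\sigma\}$, we get
\begin{equation}\label{eq:prod}
\Pr\{L(0)=\emptyset\}=\E\prod_{m\in L}\bigl(1-\psi(u_m,\sigma)\bigr)+o(1).
\end{equation}
The same replacement for one codeword at a time, with Lemma~\ref{le:list}(a) and the boundedness of $\E|L|$, gives
\begin{equation}\label{eq:mean}
\E\sum_{m\in L}\psi(u_m,\sigma)=\E|\{m:u^*_m>0\}|+o(1)=\lambda(0)+o(1).
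\end{equation}

\emph{Step 3: Jensen's inequality.} Unconditionally, $S$ is a sum of $\ell$ bounded i.i.d.\ terms with mean $2(\E_{P\times Q}\ln W-\omega)<0$. So $\Pr\{S>-A\}\to0$ as $\ell\to\infty$, for each $A$.

Fix $\kappa\in(0,1)$. Outside an event of probability at most $\lambda(A)+\Pr\{S>-A\}/\kappa$, every $\psi(u_m,\sigma)$ is at most $\kappa$. For such values $1-\psi\ge e^{-\psi/(1-\kappa)}$. By \eqref{eq:prod}, \eqref{eq:mean} and Jensen's inequality,
\[
\Pr\{L(0)=\emptyset\}\ge e^{-\lambda(0)/(1-\kappa)}-\lambda(A)-\frac{\Pr\{S>-A\}}{\kappa}-o(1).
\]
Let $n\to\infty$, $\ell\to\infty$, $A\to\infty$ and $\kappa\to0$, in that order.
\end{IEEEproof}

\section{Pairwise Independence Implies Mutual Independence}\label{app:indep}

Assume (A). Regularity is not used in this appendix. For infinitely many $n$, suppose that we are given:
\begin{itemize}
\item a code $\cC_n$ with $\ln M\le nI+o(n)$;
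\item a random vector $Y\in\cY^n$ with $D(\mathbb P_Y\|Q^n)=o(n)$;
\item codewords $X_1,\ldots,X_k,X$ that are functions of $Y$, and whose joint type with $Y$ is nonrandom and converges to a law $\pi$.
\end{itemize}
Write $R=(X_1,\ldots,X_k)$, and let $(\bar R,\bar X,\bar Y)$ be single letters with law $\pi$. Suppose that $(\bar X,\bar Y)\sim P\times W$, and that the $k$ components of $\bar R$ are i.i.d.\ with law $P_y$ given $\bar Y=y$.

Fix a pattern $c\in\cX^k$ and distinct outputs $a,b$. Let $\pi_y$ be the law of $\bar X$ given $\bar R=c$ and $\bar Y=y$. Put
\[
g=\ln\frac{P_a}{P_b},\qquad m_a(c)=\sum_x\pi_a(x)e^{-g(x)},\qquad m_b(c)=\sum_x\pi_b(x)e^{g(x)}.
\]

\begin{lemma}\label{le:key}
For every $k\ge1$,
\begin{equation}\label{eq:key}
D(\pi_a\|\pi_b)+D(\pi_b\|\pi_a)\le\sum_x(\pi_a(x)-\pi_b(x))g(x).
\end{equation}
Consequently
\begin{equation}\label{eq:mm}
m_a(c)\,m_b(c)\ge1,
\end{equation}
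and equality in \eqref{eq:mm} implies $\pi_a=\pi_be^g/m_b(c)$.
\end{lemma}

\begin{IEEEproof}
For small $\xi>0$, let $K$ be the channel on $\cY$ that changes $a$ to $b$ with probability $\xi Q(b)$, changes $b$ to $a$ with probability $\xi Q(a)$, and otherwise leaves its input unchanged. It is reversible with respect to $Q$. Let $Z$ be the output of $K^n$ with input $Y$. Put
\[
A=\{j:R_j=c\},\qquad T=(R,Z,Y_{A^c}),
\]
where $R_j\in\cX^k$ is the $j$th column of $R$. Let $Y'$ be a conditionally independent copy of $Y$ given $T$. Thus $(T,Y')$ has the same law as $(T,Y)$, and $Y'$ agrees with $Y$ outside $A$.

Define single-letter versions as follows. Let $\bar Z$ be the output of $K$ with input $\bar Y$, and let $\kappa(\cdot|r,z)$ be the law of $\bar Y$ given $\bar R=r$ and $\bar Z=z$. Set $\bar Y'=\bar Y$ if $\bar R\ne c$. Otherwise draw $\bar Y'$ afresh from $\kappa(\cdot|c,\bar Z)$.

We estimate $H(X|Y')$ from both sides. Throughout, $n\to\infty$ with $\xi$ fixed, and the constants in $O(\cdot)$ do not depend on $\xi$ or $n$.

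\emph{Step 1: an upper bound on equivocation.} Let $\imath(x;y)=\ln(W^n(y|x)/Q^n(y))$, and use the same symbol for single letters. For any jointly distributed codeword $\tilde X$ and word $\tilde Y$,
\[
I(\tilde X;\tilde Y)\ge\E\,\imath(\tilde X;\tilde Y)-D(\mathbb P_{\tilde Y}\|Q^n).
\]
Both $Z$ and $Y'$ have relative entropy $o(n)$ with respect to $Q^n$. Each of our $k+1$ codewords $\tilde X$ satisfies $H(\tilde X)\le nI+o(n)=\E\,\imath(\tilde X;Y)+o(n)$. Hence
\begin{equation}\label{eq:equiv}
H(\tilde X|\tilde Y)\le\E\,\imath(\tilde X;Y)-\E\,\imath(\tilde X;\tilde Y)+o(n),\qquad\tilde Y\in\{Z,Y'\}.
\end{equation}

\emph{Step 2: the posterior of $Y$ is nearly a product.} Put $f(r,y)=\prod_{j\le k}W(y|r_j)/Q(y)$ for $r=(r_1,\ldots,r_k)$. By the product form of $\bar R$ and the reversibility of $K$,
\[
\kappa(y|r,z)=\frac{K(y|z)f(r,y)}{f(r,z)N(r,z)},\qquad N(r,z)=\sum_yK(y|z)\frac{f(r,y)}{f(r,z)}.
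\]
Let $\Delta$ be the conditional relative entropy of the law of $Y$ given $(R,Z)$ with respect to $\kappa^n$. Expanding the logarithm gives
\begin{align*}
\Delta={}&I(Y;R|Z)+D(\mathbb P_Y\|Q^n)-D(\mathbb P_Z\|Q^n)\\
&-\sum_{j\le k}\bigl(\E\,\imath(X_j;Y)-\E\,\imath(X_j;Z)\bigr)+n\,\E\ln N(\bar R,\bar Z)+o(n).
\end{align*}
Since $I(Y;R|Z)\le\sum_jH(X_j|Z)$, inequality \eqref{eq:equiv} shows that $\Delta\le n\,\E\ln N(\bar R,\bar Z)+o(n)$.

Now $N=1+O(\xi)$. Also $\E N(\bar R,\bar Y)=1$, because $f(r,y)/f(r,z)$ has mean $1$ when $r\sim P_z^{\otimes k}$. Finally, $\bar Z\ne\bar Y$ has probability $O(\xi)$. Therefore $\E\ln N(\bar R,\bar Z)\le O(\xi^2)$, and
\[
\Delta\le O(\xi^2)n+o(n).
\]

By the chain rule, the law of $Y_A$ given $T$ has conditional relative entropy at most $\Delta$ with respect to $\prod_{j\in A}\kappa(\cdot|c,Z_j)$. This has two consequences:
\begin{align}
&H(Y_A|T)\ge n\Pr\{\bar R=c\}\,H(\bar Y|\bar R=c,\bar Z)-O(\xi^2)n-o(n),\label{eq:HA}\\
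&\E\sum_{j\in A}D\bigl(\mathbb P_{Y_j|T}\,\big\|\,\kappa(\cdot|c,Z_j)\bigr)\le O(\xi^2)n+o(n).\label{eq:marg}
\end{align}

The two laws in each term of \eqref{eq:marg} are supported on $Z_j$ and at most one other letter. Let $s$ and $s_0$ be their masses on that other letter, so that $s_0=O(\xi)$. If $D$ is their relative entropy, then $(\sqrt s-\sqrt{s_0})^2\le D$, and hence $|s-s_0|\le D+2\sqrt{s_0D}$.

Given $(Y,Z)$, the letter $Y'_j$ has law $\mathbb P_{Y_j|T}$. So \eqref{eq:marg} and the Cauchy--Schwarz inequality show that the expected joint type of $(R,X,Y,Z,Y')$ is within $O(\xi^{3/2})+o(1)$ of the law of $(\bar R,\bar X,\bar Y,\bar Z,\bar Y')$.

\emph{Step 3: a lower bound on equivocation.} We have
\[
H(X|Y')\ge I(X;Y,Z|R,Y')=H(Y,Z|R,Y')-H(Y,Z|X,R,Y').
\]
The triple $(R,Z,Y')$ has the law of $(R,Z,Y)$ and determines $T$. Therefore
\[
H(Y,Z|R,Y')=H(Z|Y)+H(Y_A|T)\ge nH(\bar Y,\bar Z|\bar R,\bar Y')-O(\xi^2)n-o(n),
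\]
where we used \eqref{eq:HA} and the same identity for the single-letter variables.

The term $H(Y,Z|X,R,Y')$ is at most $n$ times the corresponding conditional entropy of the expected joint type. By Step 2 and continuity of entropy, it is at most
\[
nH(\bar Y,\bar Z|\bar X,\bar R,\bar Y')+O\bigl(\xi^{3/2}\ln(1/\xi)\bigr)n+o(n).
\]
Combine these bounds with \eqref{eq:equiv} for $(X,Y')$, whose right side is also evaluated by Step 2. Dividing by $n$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:single}
I(\bar X;\bar Y|\bar R,\bar Y')\le\E\,\imath(\bar X;\bar Y)-\E\,\imath(\bar X;\bar Y')+O\bigl(\xi^{3/2}\ln(1/\xi)\bigr).
\end{equation}

\emph{Step 4: the limit $\xi\to0$.} Given $\bar R$, the pair $(\bar Y,\bar Y')$ is exchangeable. Its entries differ only when $\bar R=c$ and they equal $a$ and $b$ in some order. Each order has the same probability $w$, and
\[
w/\xi\to\pi(c,a)Q(b)+\pi(c,b)Q(a)>0.
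\]
Given $(\bar R,\bar Y)$, the letter $\bar X$ is independent of $\bar Y'$. So the difference of expectations in \eqref{eq:single} equals $w\sum_x(\pi_a(x)-\pi_b(x))g(x)$.

The left side of \eqref{eq:single} is at least $wD(\pi_a\|\pi_b^\xi)+wD(\pi_b\|\pi_a^\xi)$. Here $\pi^\xi_y$ is the law of $\bar X$ given $\bar R=c$ and $\bar Y'=y$, which tends to $\pi_y$. Divide by $w$ and use lower semicontinuity of relative entropy to get \eqref{eq:key}.

Finally, \eqref{eq:key} can be rewritten as
\[
D\Bigl(\pi_a\Big\|\frac{\pi_be^g}{m_b}\Bigr)+D\Bigl(\pi_b\Big\|\frac{\pi_ae^{-g}}{m_a}\Bigr)\le\ln(m_am_b).
\]
This gives \eqref{eq:mm} and its equality case.
\end{IEEEproof}

\begin{theorem}\label{th:indep}
Let $k\ge2$. Suppose that under $\pi$ any $k$ of the $k+1$ input letters are i.i.d.\ with law $P_y$ given $\bar Y=y$. Then all $k+1$ are.
\end{theorem}

\begin{IEEEproof}
Fix $a\ne b$, and draw the pattern $c=(c_1,\ldots,c_k)$ from the mixed product law
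\[
\mu=P_a\otimes P_b\otimes\cdots\otimes P_b .
\]
This law has full support, because $W$ is positive.

Given $\bar Y=a$ and $c_2,\ldots,c_k$, the first component of $\bar R$ has law $P_a$. So averaging $\pi_a$ over $c_1\sim P_a$ gives the law of $\bar X$ given $\bar Y=a$ and $c_2,\ldots,c_k$. By hypothesis that law is $P_a$. Since $\sum_xP_a(x)e^{-g(x)}=1$, we obtain $\E_\mu m_a=1$. In the same way, averaging over $c_2\sim P_b$ gives $\E_\mu m_b=1$.

By \eqref{eq:mm}, we have $m_a(c)+m_b(c)\ge2\sqrt{m_a(c)m_b(c)}\ge2$ for every $c$. The mean of the left side under $\mu$ is $2$. Hence $m_a(c)=m_b(c)=1$ for every $c$, and the equality case of Lemma~\ref{le:key} gives $\pi_a/P_a=\pi_b/P_b$.

Since $a$ and $b$ were arbitrary, for each $c$ there is a function $G$ with $\pi_y(x)=G(x)P_y(x)$ for all $y$. Summing over $x$ shows that
\[
\sum_x(G(x)-1)P(x)W(y|x)=0\qquad\text{for all }y.
\]
The rows of $W$ are linearly independent, so $G\equiv1$. Thus $\bar X$ has law $P_y$ given $\bar R=c$ and $\bar Y=y$, as claimed.
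\end{IEEEproof}

\end{document}
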